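\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\ung}{/\!\!/}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Counting twisted Drinfeld doubles]
      {Counting the twisted Drinfeld doubles\\ of finite groups via gauging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An asymptotic formula is obtained for the number of Dijkgraaf-Witten
theories, that is, of inequivalent modular categories
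$\Rep D^\omega(G)$, where $G$ is any finite group of order at most
$x$. If $m=\lfloor\log_2x\rfloor$ then this number is asymptotic to
$3.4627\ldots\times2^{\binom{m-1}{3}}$.

The typical theory is identified. It is a gauged fermionic phase, all
of its gauge groups are non-abelian $2$--groups of class two, and no
other twisted double has the same modular data.
\end{abstract}
\maketitle

\section*{Introduction}

Two questions lie behind this paper. How many Dijkgraaf-Witten
theories are there, and what does a typical one look like?

A finite group $G$ and a three-cocycle $\omega\in Z^3(G,U(1))$
determine a three-dimensional topological field theory \cite{DW}. Its
value on the circle is the modular category $\cZ(G,\omega)$ of
representations of the twisted Drinfeld double $D^\omega(G)$
\cite{DPR}. Willerton \cite{Willerton} described this as the category
of representations of the loop groupoid of $G$, twisted by the
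transgression
\[
  \tau_x\omega(h,g)=
  \frac{\omega(h,g,x)\,\omega(hgx(hg)^{-1},h,g)}{\omega(h,gxg^{-1},g)}.
\]
By a \emph{theory} we mean a braided equivalence class of such
categories. The number $|G|$ is the square root of the dimension of
the category, and we call it the \emph{order} of the theory. The gauge
group $G$ itself is not determined by the theory.

Asymptotically, the two questions have the following answers.

\begin{thm}\label{Thm:Count}
There is a constant $c>0$ such that, with $m=\lfloor\log_2x\rfloor$,
the number of theories of order at most $x$ is
\[
   \frac{2^{\binom{m-1}{3}}}{\prod_{i=1}^m(1-2^{-i})}
   \Bigl(1+2^{-m}+O\bigl(2^{-cm^2}\bigr)\Bigr).
\]
\end{thm}

\begin{thm}\label{Thm:Typical}
All but a proportion $O(1/x)$ of the theories of order at most $x$
have the following properties.
\begin{enumerate}
\item The order is $2^m$. The invertible objects form a group
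  $(\Z/2)^m$ and centralize each other, and half of them have twist
  $-1$.
\item Every gauge group of the theory is a non-abelian $2$--group of
  class two. One of them has Frattini subgroup of order two.
\item No other theory has the same modular data.
\end{enumerate}
\end{thm}

The natural guess is that the typical theory is
$\cZ((\Z/2)^m,\omega)$, because no $2$--group of that order carries
more cohomology classes than the elementary abelian one. This guess is
wrong. We will see that those theories make up a proportion asymptotic
to $2^{1-m}$.

\subsection*{Counting groups and counting theories}

\subsubsection*{Groups}
Higman \cite{Higman} and Sims \cite{Sims} showed that there are
$p^{2m^3/27+o(m^3)}$ groups of order $p^m$, and Pyber \cite{Pyber}
extended the upper bound to all orders; see \cite{BNV}. The old
conjecture that almost all finite groups are $2$--groups of class two
is proved in recent preprints of Su and Xia \cite{SuXia} and of Li and
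Qiao \cite{LiQiao}. The theorems above are the counterpart of that
statement for twisted doubles. They do not follow from it, and we do
not use it. Indeed, a typical group of order $2^m$ has about $2m/3$
generators, and such groups contribute a negligible number of
theories.

\subsubsection*{Twisted doubles}
Naidu and Nikshych \cite{NaiduNikshych} gave a criterion for two pairs
$(G,\omega)$ to have the same theory. The theories of order eight were
classified in \cite{GMN,MunozUribe}, and those of order less than $32$
by Mignard and Schauenburg \cite{MS:Small}. Gruen and Morrison
\cite{GruenMorrison} have bounds up to order $63$. Below order $32$
the modular data are a complete invariant, but in general they are not
\cite{MS:Data}. Theorem~\ref{Thm:Typical} shows that this failure is
rare.

For large orders, Etingof observed that elementary abelian groups give
at least $p^{Cm^3}$ theories of order $p^m$, for some $C>0$. This is
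recorded in \cite{BNRW}, where it shows that the number of modular
categories is not polynomial in the rank. It is the closest earlier
result that we know of.

\subsubsection*{Fermions}
Our typical theories are minimal non-degenerate extensions of a
pointed super-Tannakian category. Such extensions have been studied in
\cite{LKW,GV,Nikshych}, and the ones we meet correspond to the
supercohomology phases of Gu and Wen \cite{GuWen}. So the family
itself is known. What is new is that it contains almost every twisted
double.

\subsubsection*{The idea of the proof}
The number of groups of order $2^m$ and the number of cocycles on such
a group can both have logarithm cubic in $m$, and there is a trade
between them. Passing from $(\Z/2)^m$ to a central extension of
$(\Z/2)^{m-j}$ by $(\Z/2)^j$ loses about $jm^2/2$ bits in the cocycle
and gains about $jm^2/2$ bits in the group. Thus no small value of $j$
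can be discarded by a first-order count of pairs. The reason is that
most of these pairs are different presentations of the same theories.

We therefore use an invariant of the category. The \emph{defect}
measures by how much the largest group $(\Z/2)^r$ of mutually
centralizing invertible objects falls short of rank $m$. The key step
is to show that a theory of defect $j$ is obtained by gauging from a
theory of order $2^{O(j)}$ which still exhibits the whole defect. Each
unit of defect then costs about $m^2/2$ bits. Large defect is handled
by counting pairs.

The classification of finite simple groups enters only through Pyber's
theorem. No claim is made about modular categories that are not
twisted doubles.

\subsection*{What is in this paper}
Section~\ref{Section:Groups} is the group-theoretic part. It bounds
$H^3$ of a $p$--group and shows that pairs with a large Frattini
subgroup are rare. Section~\ref{Section:Gauging} is the categorical
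part. It shows that theories of small positive defect are rare, and it
counts the theories of defect zero. Section~\ref{Section:Doubles}
combines these, first for $2$--groups and then for all finite groups,
to prove Theorems~\ref{Thm:Count} and~\ref{Thm:Typical}.

\section{Groups and cocycles}\label{Section:Groups}
The main result of this section is Proposition~\ref{Prop:Frattini}.
Before it come some facts about elementary abelian groups, and some
bounds on cohomology.

Throughout the paper $H^i(G)$ means $H^i(G,U(1))$, cocycles are
normalized, $\widehat V$ is the character group of $V$, and $\log$ is
to base two. The letter $c$ denotes a positive constant, not always
the same one. A \emph{pair} is a group $G$, taken from a fixed set of
representatives of the isomorphism classes, together with an element
of $H^3(G)$. We do not divide by $\Aut(G)$ when counting pairs. Put
$\kappa_s=\prod_{i=1}^s(1-2^{-i})$, so that
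$|\GL_s(\F_2)|=2^{s^2}\kappa_s$.

\subsection{Elementary abelian groups}\label{Section:Elementary}
Let $V=\F_2^s$. The group $H^2(V)$ is the group of alternating
bicharacters. The group $H^2(V,\F_2)$ is the space of quadratic forms,
of dimension $\binom{s+1}2$: a class $\eta$ has $\eta(v)=1$ when $v$
lifts to an element of order four in the corresponding extension. The
K\"unneth formula gives
\[
   \log|H^3(V)|=\binom s3+\binom{s+1}2 .
\]
Consider the cocycles $\alpha(u,v,w)=(-1)^{u_iv_jw_k}$. Their
functions $v\mapsto\alpha(v,v,v)$ generate a group of this same order,
so
\begin{equation}\label{Eq:Cyclic}
 \text{a class $\alpha\in H^3(V)$ is determined by the function
 $v\mapsto\alpha(v,v,v)$.}
\end{equation}
The same cocycles show that triple transgression
\cite[Section 3.4]{Willerton}, which here is antisymmetrization, is a
$\GL(V)$--equivariant surjection
$\tau^3\colon H^3(V)\to\Lambda^3\widehat V$. The class
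$\tau_v\alpha\in H^2(V)$ is the contraction of $\tau^3\alpha$ with
$v$. Hence
\begin{equation}\label{Eq:Contraction}
 \text{for $v\ne0$ the homomorphism $\tau_v\colon H^3(V)\to H^2(V)$
 has image of order $2^{\binom{s-1}2}$.}
\end{equation}

The next lemma says that $\GL(V)$ acts almost freely on $H^3(V)$.

\begin{lemma}\label{Lemma:Free}
Let $s$ be large. If $g\in\GL(V)$ and $g-1$ has rank $r$, then
$|(g-1)H^3(V)|\ge2^{rs^2/100}$. Consequently
\[
  \sum_{g\ne1}|H^3(V)^g|\le2^{-cs^2}|H^3(V)|.
\]
\end{lemma}
\begin{proof}
Write $W=\widehat V$ additively. Take a maximal family
$w_1,\dots,w_k$ such that the $2k$ vectors $w_i,gw_i$ are independent,
and let $U$ be their span. By maximality
$gw\in U+\langle w\rangle$ for all $w\notin U$. So on a complement of
$U$ the map $g$ agrees modulo $U$ with a scalar $\lambda\in\{0,1\}$.
The image of $g-\lambda$ then lies in $U+gU$, which has dimension at
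most $3k$. For either value of $\lambda$ we get $r\le3k$.

Now keep only $k=\lceil r/8\rceil$ of the $w_i$. Let $C$ be a
complement to the span of the remaining $w_i,gw_i$, and let
$C'=C\cap g^{-1}C$, so that $\dim C'\ge s-4k\ge s/2-4$. For
$y_i\in\Lambda^2C'$ we have
\[
  (g-1)\sum w_i\wedge y_i=\sum gw_i\wedge gy_i-\sum w_i\wedge y_i .
\]
Both $y_i$ and $gy_i$ lie in $\Lambda^2C$, so this vanishes only if
every $y_i$ does. Thus $g-1$ has rank at least
$k\binom{s-4k}2\ge rs^2/100$ on the quotient $\Lambda^3W$ of $H^3(V)$.

The last assertion follows because at most $2^{2rs}$ matrices have
rank $r$.
\end{proof}

We will combine this with the orbit-counting lemma by means of the
following observation.

\begin{lemma}\label{Lemma:Fibred}
Let $X\to Y$ be a map of finite sets, and let $H^3(V)$ act on $X$ with
the non-empty fibres as its orbits. Let $g\in\GL(V)$, and let $\gamma$
be a permutation of $X$ with
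$\gamma(\alpha\cdot x)=g(\alpha)\cdot\gamma(x)$. Then $\gamma$ has at
most $|Y|\,|H^3(V)^g|$ fixed points.
\end{lemma}
\begin{proof}
A fibre containing a fixed point is equivariantly isomorphic to a
quotient $Q$ of $H^3(V)$. For a finite module
$|Q^g|=|Q/(g-1)Q|$, and the latter cannot increase on passing to a
quotient.
\end{proof}

\subsection{The cohomology of $p$--groups}
For a $p$--group $P$, let $d(P)$ be the minimal number of generators
and put $h_i(P)=\log_p|H^i(P)|$. Part (1) of the next lemma is a
classical kind of bound on the Schur multiplier. Implied constants are
independent of $p$.

\begin{lemma}\label{Lemma:Cohomology}
Let $P$ have order $p^n$ and let $d=d(P)$.
\begin{enumerate}
\item $h_2(P)\le\binom n2-\binom{n-d}2\le dn$, and
  $\dim H^2(P,\F_p)\le d+h_2(P)$.
\item $h_3(P)\le\binom n3-\binom{n-d}3+\binom{n+1}2$.
\item For any quotient $Q$ of $P$, the kernel of $H^3(Q)\to H^3(P)$
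  has order at most $p^{n^2}$.
\item If $P$ has a subgroup $K$ of index $p^s$ which is generated by
  $t$ elements, then $h_3(P)\le s^3/6+O((t+1)n^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second half of (1) comes from the coefficient sequence
$\Z/p\to U(1)\to U(1)$. Choose quotients $Q_i$ of $P$ of order $p^i$,
with $Q_{i+1}$ a central extension of $Q_i$ by $\Z/p$. Then
$d(Q_i)\le\min(i,d)$. The groups $H^1(\Z/p)$, $H^2(\Z/p)$, $H^3(\Z/p)$
are $\Z/p$, $0$, $\Z/p$, so the Lyndon-Hochschild-Serre spectral
sequence gives
\begin{align*}
  h_2(Q_{i+1})&\le h_2(Q_i)+\min(i,d),\\
  h_3(Q_{i+1})&\le h_3(Q_i)+\dim H^2(Q_i,\F_p)+1
               \le h_3(Q_i)+h_2(Q_i)+i+1 .
\end{align*}
Summing these proves (1) and (2). The kernel of
$H^3(Q_i)\to H^3(Q_{i+1})$ is the image of $H^1(Q_i,\F_p)$ under a
differential. This proves (3), since the chain can be chosen to pass
through $Q$.

For (4), take a chain
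$K=P_0\lhd P_1\lhd\dots\lhd P_s=P$ with quotients $\Z/p$. The group
$H^1(\Z/p,H^1(P_i))$ is killed by $p$, and it is a subquotient of an
abelian group with at most $t+i$ generators. So
$h_2(P_{i+1})\le h_2(P_i)+t+i$. With (1) this gives
$h_2(P_i)\le i^2/2+2tn$. In degree three the spectral sequence gives
\[
  h_3(P_{i+1})\le h_3(P_i)+h_2(P_i)+n+1 .
\]
Finally $h_3(K)=O((t+1)n^2)$ by (2), and summing proves (4).
\end{proof}

Building groups by successive central extensions, we see from (1) that
there are at most $p^{n^3/6}$ groups of order $p^n$, and at most
$p^{O(tn^2)}$ with $t$ generators. Let $\Pi_p(n)$ be the number of
pairs of order $p^n$. By (2),
\begin{equation}\label{Eq:Crude}
   \Pi_p(n)\le p^{n^3/3+O(n^2)}.
\end{equation}

To deal with other orders we use Pyber's theorem \cite{Pyber}: there
are at most $n^{75\mu+16}$ groups of order $n$ with prescribed Sylow
subgroups, where $\mu$ is the largest exponent in the prime
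factorization of $n$. A cohomology class is determined by its
restrictions to the Sylow subgroups. Therefore
\begin{equation}\label{Eq:Pyber}
 \text{at most $2^{O(\log^2n)}$ pairs of order $n$ have prescribed
 Sylow pairs.}
\end{equation}
In particular there are $2^{O(k^3)}$ pairs of order at most $2^k$.

\subsection{Pairs with a large Frattini subgroup}
The proof below adapts an idea of Sims \cite{Sims}, that a subgroup
with few generators should account for most of the commutators. By
Lemma~\ref{Lemma:Cohomology}(4) such a subgroup also cuts down $H^3$.

\begin{prop}\label{Prop:Frattini}
For each $\gamma\in(0,1)$ there is a $\delta>0$ such that, for large
$n$, at most $2^{(1/6-\delta)n^3}$ pairs $(P,\omega)$ have $|P|=2^n$
and $d(P)\le(1-\gamma)n$.
\end{prop}
\begin{proof}
Put $L=n^{1/4}$. Given $P$, choose a subgroup $K$ which maximizes
$\log|K|-L\,d(K)$. Write $t=d(K)$, $|K|=2^e$ and $s=n-e$. Comparison
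with the trivial subgroup gives $t\le n^{3/4}$. By maximality,
adjoining $k$ elements to $K$ multiplies its order by at most
$2^{Lk}$.

We first show that, for given $e$, the group $P$ can be described with
$es^2/2+O(n^{11/4})$ bits. Take a chain
$K=P_0\lhd\dots\lhd P_s=P$ with quotients $\Z/2$, and pick
$x_i\in P_i\setminus P_{i-1}$. Each element of $P$ has a unique normal
form $kx_1^{a_1}\cdots x_s^{a_s}$ with $k\in K$ and $a_i\in\{0,1\}$,
which takes $n$ bits. Record the group $K$, its $t$ generators, and
the normal forms of each $x_i^2$ and of the conjugates of these
generators by each $x_i$. This takes
$O((t+1)n^2)=O(n^{11/4})$ bits.

It remains to record the commutators $[x_l,x_i]\in P_{i-1}$ for $l<i$.
Divide the $x_i$ into $O(\sqrt n)$ blocks of size at most $\sqrt n$.
For two blocks, possibly equal, let $H$ be the subgroup which they
generate together with $K$. Then $\log|H:K|\le2n^{3/4}$. So there are
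at most $2n^{3/4}$ indices $r$ with $H\cap P_r\ne H\cap P_{r-1}$. For
each of them record the normal form of an element
$y_r\in H\cap P_r$ outside $P_{r-1}$. Over all $O(n)$ pairs of blocks
this takes $O(n^{11/4})$ bits. If $x_l$ and $x_i$ lie in these two
blocks, then $[x_l,x_i]\in H\cap P_{i-1}$, so
\[
   [x_l,x_i]=k\prod_{r<i}y_r^{a_r}
   \qquad\text{with $k\in K$ and $a_r\in\{0,1\}$.}
\]
Recording this takes $e+O(n^{3/4})$ bits. The total is as claimed.

These data determine $P$. If $P_{i-1}$ has been reconstructed with its
normal forms, then we know $x_i^2$ and the conjugates by $x_i$ of a
generating set of $P_{i-1}$, and so we know $P_i$.

Now bound $H^3(P)$ by parts (2) and (4) of
Lemma~\ref{Lemma:Cohomology}. The logarithm of the number of pairs in
question with a given $e$ is at most
\[
   \tfrac12es^2+\tfrac16\min\bigl(s^3,(1-\gamma^3)n^3\bigr)+O(n^{11/4}).
\]
If $e\le\gamma^3n/6$ then the first two terms sum to at most
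$(1/6-\gamma^3/12)n^3$. If $e>\gamma^3n/6$ then we use
$es^2/2+s^3/6\le(n^3-e^3)/6$. Both cases give the required saving.
\end{proof}

\section{Gauging and the defect}\label{Section:Gauging}
In this section we work with the categories themselves. We begin by
collecting the known results that will be needed.

\subsection*{Reminder on gauging}
All braided categories here have integer dimensions and carry their
positive spherical structure, with twist $\theta$. The dimension of a
fusion subcategory divides that of the category. In a non-degenerate
category $\cB$, the dimensions of a fusion subcategory and of its
centralizer multiply to $\dim\cB$. We write $\Aut(\cB)$ for the group
of isomorphism classes of braided autoequivalences, and $\Inv(\cB)$
for the group of invertible objects. For $a$ invertible and $X$ simple
the double braiding is a scalar $b(a,X)$, and
$\theta_{a\otimes X}=\theta_a\theta_Xb(a,X)$.

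Call a subgroup $E\subset\Inv(\cB)$ \emph{null} if it is an elementary
abelian $2$--group and $b$ is trivial on $E\times E$. Then $\theta$ is
a character of $E$. Elements with $\theta=1$ are \emph{bosons} and
those with $\theta=-1$ are \emph{fermions}. A null subgroup $W$
consisting of bosons spans a Tannakian subcategory $\Rep(V)$, where
$W=\widehat V$.

We use the following three facts. In them $V$ is an elementary abelian
$2$--group.

\smallskip
(G1) \cite[Section 4.4]{DGNO}. Suppose that $\cB$ is non-degenerate
and $W=\widehat V$ is as above. Then $\cB$ is the equivariantization
$\cC^V$ of a faithfully graded braided $V$--crossed category
$\cC=\bigoplus_{v\in V}\cC_v$. The component $\cD=\cC_0$ is
non-degenerate of dimension $\dim\cB/|V|^2$. We denote it by
$\cB\ung W$, and call $\cC$ an \emph{extension} of $\cD$. Conversely,
the equivariantization of any extension of a non-degenerate category
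is non-degenerate. The degree $v$ of a simple object $X$ of $\cB$ is
given by $b(\chi,X)=\chi(v)$, so $\cD^V$ is the centralizer of $W$.
For $U\subset V$ we have
$\cB\ung U^\perp=(\bigoplus_{u\in U}\cC_u)^U$.

\smallskip
(G2) \cite[Theorems 4.64 and 5.9]{DGNO}, \cite{GNN}. A
\emph{Lagrangian} subcategory is a Tannakian subcategory equal to its
centralizer. A non-degenerate category with a Lagrangian subcategory
$\Rep(G)$ is equivalent to some $\cZ(G,\omega)$, with its standard
copy of $\Rep(G)$. The fusion category $\Vect_G^\omega$ is recovered
by de-equivariantization. The core does not depend on the choice of a
maximal Tannakian subcategory, so every Tannakian subcategory of
$\cZ(G,\omega)$ lies in a Lagrangian one. If $V=G/K$ then
$\cZ(G,\omega)\ung\widehat V=\cZ(K,\omega|_K)$. Hence $\cB\ung W$ is a
theory whenever $\cB$ is.

\smallskip
(G3) \cite[Theorems 1.1, 1.3 and 7.12, and Section 8]{ENO}. Let $\cD$
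be non-degenerate. Identify $A=\Inv(\cD)$ with the group of tensor
automorphisms of the identity functor, by $a\mapsto b(a,{-})$. An
extension of $\cD$ determines an action of $V$ on $\cD$, and so a
homomorphism $\rho\colon V\to\Aut(\cD)$. Up to isomorphism, two
actions with the same $\rho$ differ by a cocycle $\xi\in Z^2(V,A)$
which multiplies the composition constraints. Cohomologous cocycles
give isomorphic actions. Any isomorphism between the actions of two
extensions $\cC$ and $\cC'$ is induced by an equivalence
$\cC^\alpha\to\cC'$ for some $\alpha\in H^3(V)$, where
\[
  \cC^\alpha=\bigoplus_{v\in V}\cC_v\boxtimes v\;\subset\;
  \cC\boxtimes\Vect_V^\alpha
\]
is $\cC$ with its associator multiplied by $\alpha$. An action comes
from an extension if and only if an obstruction in $H^4(V)$ vanishes.
For the trivial action modified by $\xi$, this obstruction is the
Pontryagin-Whitehead square of $\xi$.

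\smallskip
Finally, an invertible object $y$ fixed by $V$ has an obstruction
$o(y)\in H^2(V)$ to being made equivariant. It is immediate from the
definitions that modifying the action by $\xi$ multiplies $o(y)$ by
the class of $b(\xi,y)$.

\subsection{Presentations and automorphisms}
Both of these are few compared with the numbers we are interested in.

\begin{lemma}\label{Lemma:Aut}
A theory $\cB$ of order $n$ arises from at most $2^{O(\log^2n)}$
pairs, and $|\Aut(\cB)|\le2^{O(\log^2n)}$.
\end{lemma}
\begin{proof}
There are at most $n^2$ simple objects. Any fusion subcategory is
generated by at most $2\log n$ of them, as each new generator at least
doubles the dimension. So there are $2^{O(\log^2n)}$ Lagrangian
subcategories. By (G2) each determines a pair $(G,\omega)$ up to
$\Aut(G)$, and $|\Aut(G)|\le n^{\log n}$.

An autoequivalence which preserves $\Rep(G)$ is induced by a tensor
autoequivalence of the de-equivariantization $\Vect_G^\omega$. There
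are at most $|\Aut(G)|\,|H^2(G)|$ of these. Applying
Lemma~\ref{Lemma:Cohomology}(1) to the Sylow subgroups gives
$|H^2(G)|\le n^{\log n}$.
\end{proof}

\subsection{Theories of small defect}
For the rest of this section fix a large integer $m$, and consider
theories of order less than $2^{m+1}$. A null subgroup $E$ lies in its
own centralizer, so $|E|$ divides the order. Define the \emph{defect}
of a theory to be $m-r$, where $r$ is the largest rank of a null
subgroup. It is non-negative.

\begin{prop}\label{Prop:Defect}
There is an $\epsilon\in(0,1)$ such that, for large $m$ and
$1\le j\le\epsilon m$, the number of theories of order less than
$2^{m+1}$ and defect $j$ is at most
\[
   2^{\binom{m-1}3-jm^2/4}.
\]
\end{prop}
\begin{proof}
Let $\cB$ be such a theory. We first present $\cB$ as a gauging of a
small theory, then show that the small theory inherits the defect, and
then count.

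\emph{Step 1: choosing what to ungauge.}
Let $W_0=\widehat V_0$ be the group of bosons in a null subgroup of
rank $m-j$. Its rank is at least $m-j-1$. Write $\cB=\cC^{V_0}$ as in
(G1). Then $|\Inv(\cC_0)|\le\dim\cC_0\le2^{2j+4}$.

For a subgroup $U\subset V_0$, let $I(U)\subset\Inv(\cC_0)$ be the
subgroup of objects which can be made $U$--equivariant. It decreases
as $U$ grows. If $y\notin I(V_0)$, then either some element of $V_0$
moves $y$, or the alternating bicharacter $o(y)$ is non-trivial on
some two elements. So if $I(U)\ne I(V_0)$, we can at least halve
$I(U)$ by adding two generators to $U$. Starting from $U=0$ we reach
$I(U)=I(V_0)$ with at most $4j+8$ generators.

Let $J=\Inv(\cC_0^{V_0})\subset\Inv(\cB)$. This is an extension of
$I(V_0)$ by $W_0$. Since $W_0$ has exponent two, the subgroup $J^2$ of
squares has order at most $2^{2j+4}$. After adding at most $2j+4$
further generators to $U$, the group $W=U^\perp\subset W_0$ satisfies
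\begin{equation}\label{Eq:Pure}
   W\cap J^2=1 .
\end{equation}
Put $V=V_0/U$, so that $W=\widehat V$. Let $s$ be the rank of $V$ and
let $t=m-s$. Then $j\le t\le7j+13\le20j$. By (G2),
$\cD=\cB\ung W$ is a theory of order less than $2^{t+1}$.

\emph{Step 2: the defect is inherited.}
Let $A=\Inv(\cD)$. By (G1) it contains $\widehat U$, and the elements
of $A$ which centralize $\widehat U$ form the group
$A_1=\Inv(\cC_0^U)$. We have $I(U)=I(V_0)$, and characters of $U$
extend to $V_0$. So the restriction map $J\to A_1$ is onto, and its
kernel is $W$. As $J$ lies in $\cD^V$, it follows that
\begin{equation}\label{Eq:Lifts}
   \text{every element of $A_1$ can be made $V$--equivariant.}
\end{equation}

Let $R\subset A$ consist of the elements which centralize $A_1$. Since
$\widehat U\subset A_1$, we have $R\subset A_1$. Consider the preimage
in $J$ of the two-torsion subgroup $R[2]$. The form $b$ is trivial on
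it, and by \eqref{Eq:Pure} it has exponent two. So it is a null
subgroup of $\Inv(\cB)$, of order $2^s|R[2]|$. As $\cB$ has defect
$j$,
\begin{equation}\label{Eq:Radical}
    |R[2]|\le2^{t-j}.
\end{equation}

\emph{Step 3: counting.}
By the remark after \eqref{Eq:Pyber} there are $2^{O(j^3)}$
possibilities for $t$, $\cD$ and $A_1$. Fix one, with $R\subset A_1$
satisfying \eqref{Eq:Radical}. Let $Y$ be the set of isomorphism
classes of actions of $V=\F_2^s$ on $\cD$ which satisfy
\eqref{Eq:Lifts}.

By Lemma~\ref{Lemma:Aut} there are $2^{O(j^2m)}$ homomorphisms
$\rho\colon V\to\Aut(\cD)$. Fix one which underlies an element of $Y$.
Then $V$ acts trivially on $A_1$ and hence on $R$. It also acts
trivially on $A/R$, because $b$ embeds $A/R$ in $\widehat{A_1}$.

Two elements of $Y$ over $\rho$ differ by a class $\xi\in H^2(V,A)$.
By \eqref{Eq:Lifts}, the class of $b(\xi,a)$ in $H^2(V)$ is trivial
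for all $a\in A_1$. So the image of $\xi$ in $H^2(V,A/R)$ is
symmetric. In other words it lies in $\Ext(V,A/R)$, a group of order
at most $|A|^s$. The kernel of $H^2(V,A)\to H^2(V,A/R)$ has order at
most
\[
  |H^2(V,R)|=|\Ext(V,R)|\,|\Hom(\Lambda^2V,R)|
  \le|A|^s\,2^{(t-j)\binom s2}.
\]
Altogether $\log|Y|\le(t-j)\binom s2+O(j^2m)$.

Let $X$ be the set of equivalence classes of extensions of $\cD$ whose
action lies in $Y$. By (G3) the non-empty fibres of $X\to Y$ are
orbits of $H^3(V)$. The group $\GL(V)$ acts on $X$ by relabelling, and
this does not change the equivariantization. By
Lemmas~\ref{Lemma:Free} and~\ref{Lemma:Fibred} the number of its
orbits is at most $2|Y|\,|H^3(V)|/|\GL(V)|$. Now
$\binom{s+1}2-s^2=-\binom s2$. So the logarithm of the number of
theories is at most the largest value over $t$ of
\[
  \binom s3+(t-j-1)\binom s2+O(j^2m)
  \le\binom{m-1}3-j\binom s2+O(j^2m).
\]
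Here we used $\binom{s+t-1}3\ge\binom s3+(t-1)\binom s2$. Since
$s\ge m-20j$ and the implied constant is absolute, the result follows
for small enough $\epsilon$.
\end{proof}

\subsection{Theories of defect zero}
Suppose that $\cB$ has a null subgroup $E$ of rank $m$. Then $\cB$ has
order exactly $2^m$, and $E$ spans its own centralizer. Call $\cB$
\emph{bosonic} if there is such an $E$ consisting of bosons, and
\emph{fermionic} if there is such an $E$ containing a fermion. Call it
\emph{reduced} if $\Inv(\cB)=E$. A reduced theory cannot be both
bosonic and fermionic.

\subsubsection{Bosonic theories}
By (G2) these are the theories $\cZ(V,\alpha)$ with $V=\F_2^m$.

\begin{prop}\label{Prop:Bosonic}
The number of bosonic theories, and the number of reduced ones, are
both $2^{\binom{m-1}3+1-m}\kappa_m^{-1}(1+O(2^{-cm^2}))$.
\end{prop}
\begin{proof}
The main term is $|H^3(V)|/|\GL(V)|$, so the upper bound follows from
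Lemma~\ref{Lemma:Free}. The simple objects of $\cZ(V,\alpha)$ of
degree $v$ are the irreducible $\tau_v\alpha$--twisted representations
of $V$ \cite{DPR,Willerton}. So the theory is reduced unless
$\tau_v\alpha$ is trivial for some $v\ne0$. By \eqref{Eq:Contraction}
this happens for a proportion at most $2^{m-\binom{m-1}2}$ of the
$\alpha$. In a reduced theory the Lagrangian subcategory $\Rep(V)$ is
intrinsic, so the theory determines the $\GL(V)$--orbit of $\alpha$.
This gives the lower bound.
\end{proof}

\subsubsection{Fermionic theories}
Now let $s=m-1$ and $V=\F_2^s$. Let
$E=\widehat V\times\langle\psi\rangle$ with $\psi$ of order two, and
let $\theta$ be the character of $E$ with kernel $\widehat V$. A
\emph{marked theory} is a category $\cB=\cZ(G,\omega)$ of order $2^m$
with a twist-preserving embedding $E\to\Inv(\cB)$, taken up to
equivalences which respect the embedding. Let $\cM$ be the set of
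marked theories.

Double braiding with $E$ grades a marked theory faithfully by
$\widehat E=V\times\Z/2$, and the trivial component is spanned by $E$.
So any two simple objects of the same degree differ by an element of
$E$, and their twists agree up to sign. Thus there is a function
\[
   f\colon V\times\Z/2\to U(1),\qquad f(\deg X)=\theta_X^2 .
\]

The group $H^3(V)$ acts on $\cM$, by replacing $\cB=\cC^V$ with
$(\cC^\alpha)^V$. This does not alter $\cC_0^V$, which contains the
marking. A simple object of $(\cC^\alpha)^V$ is a summand of some
$X\boxtimes Y$, where $X\in\cB$ and $Y\in\cZ(V,\alpha)$ are simple and
have the same degree $v\in V$. It has the $\widehat E$--degree of $X$,
and its twist is $\theta_X\theta_Y$. As $\theta_Y^2=\alpha(v,v,v)$,
\begin{equation}\label{Eq:Shift}
  \text{acting by $\alpha$ multiplies $f(v,k)$ by $\alpha(v,v,v)$.}
\end{equation}

The next lemma is a version of the supercohomology classification
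\cite{GuWen,GV,Nikshych}. We give a proof because the constant in
Theorem~\ref{Thm:Count} depends on its exact form.

\begin{lemma}\label{Lemma:Marked}
For each marked theory there is a quadratic form
$\eta\in H^2(V,\F_2)$ with $f(v,k)^2=(-1)^{\eta(v)}$, and
$f(v,0)\ne f(v,1)$ whenever $\eta(v)=1$. The resulting map
$\cM\to H^2(V,\F_2)$ is onto, and $H^3(V)$ acts freely and
transitively on each fibre. A marked theory is determined by $f$.
\end{lemma}
\begin{proof}
Take any Lagrangian subcategory $\Rep(G)$ containing $\widehat V$.
Then $\cB=\cZ(G,\omega)$, where $G$ is a central extension of $V$ by
$K=\Z/2$. Let $\eta$ be the class of this extension. The theory
$\cD=\cB\ung\widehat V=\cZ(K,\omega|_K)$ contains an object of twist
$-1$. For the non-trivial class on $K$ the twists are $1,1,i,-i$, so
$\omega|_K$ is trivial. Thus $\cD$ is the toric code. Its simple
objects form the group $A=\langle e\rangle\times\langle\psi\rangle$,
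where $e$ is the sign representation of $K$ and $b(e,\psi)=-1$.

For $v\ne0$ let $G_v\subset G$ be the preimage of $\langle v\rangle$.
The theory $\cZ(G_v,\omega)=\cB\ung v^\perp$ contains a fermion of
order two, and its twists in degree $v$ are those of $\cB$ in degree
$v$. If $\eta(v)=0$ then $G_v=(\Z/2)^2$, and all twists satisfy
$\theta^4=1$. If $\eta(v)=1$ then $G_v=\Z/4$. In that case $\omega$ is
$0$ or $2$ in $H^3(\Z/4)=\Z/4$, since it is trivial on $K$. The
untwisted double of $\Z/4$ has no fermion of order two, so
$\omega=2$. The twists in degree $v$ are then all four solutions of
$\theta^4=-1$, so $\{f(v,0),f(v,1)\}=\{i,-i\}$. This proves the first
assertion. It also shows that $\eta$ does not depend on the chosen
Lagrangian subcategory.

The action of $V$ on $\cD$ preserves $\Rep(K)$ and the unique fermion,
so it fixes every simple object. Since $\cD$ is pointed, $\rho$ is
trivial. So the action is the trivial one modified by some
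$\xi\in Z^2(V,A)$. The marked fermion of $\cB$ is the object $\psi$ of
$\cD$ with an equivariant structure, that is, a cochain $u$ with
$du=b(\xi,\psi)$. As it has order two, $u$ takes values in $\pm1$.
Changing $\xi$ by the coboundary of an $\langle e\rangle$--valued
cochain, we may assume $u=1$. Then $\xi$ takes values in
$\langle\psi\rangle$, say $\xi=\psi^{\eta'}$. The Lagrangian
subcategory $\langle e\rangle^V$ is the representation category of the
extension of $V$ with cocycle $\eta'$, so $\eta'$ represents $\eta$.
Further changes by $\langle\psi\rangle$--valued cochains keep $u=1$.

Hence two marked theories with the same $\eta$ have isomorphic
actions, by an isomorphism which respects the marked fermion. By (G3)
they differ by an element of $H^3(V)$. By \eqref{Eq:Shift} and
\eqref{Eq:Cyclic}, the action of $H^3(V)$ is free and $f$ determines
the marked theory.

It remains to see that every $\eta$ occurs. The subcategory
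$\langle\psi\rangle$ is the category of super vector spaces, so the
obstruction of (G3) for $\xi=\psi^\eta$ is
$(-1)^{\eta\cup\eta}\in H^4(V)$. Now $\eta\cup\eta$ is a sum of terms
$x^2y^2=\Sq^1(xy^2)$ with $x,y\in H^1(V,\F_2)$. The image of $\Sq^1$
dies with $\Z/4$ coefficients, and hence in $H^4(V)$. So an extension
exists. Its equivariantization has dimension $4^m$ and contains the
Lagrangian subcategory $\langle e\rangle^V$. It is marked by
$\widehat V$ and by $\psi$ with $u=1$, and its quadratic form is
$\eta$.
\end{proof}

\begin{prop}\label{Prop:Fermionic}
The number of fermionic theories, and the number of reduced ones, are
both $2^{\binom{m-1}3}\kappa_{m-1}^{-1}(1+O(2^{-cm^2}))$.
\end{prop}
\begin{proof}
By Lemma~\ref{Lemma:Marked}, $\log|\cM|=\binom s3+s^2+s$. The group
$\Gamma=\Aut(E,\theta)=\widehat V\rtimes\GL(V)$ acts on $\cM$ by
changing the marking, and it has order $2^{s^2+s}\kappa_s$. So the
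main term is $|\cM|/|\Gamma|$.

For the upper bound we count orbits. By Lemmas~\ref{Lemma:Free}
and~\ref{Lemma:Fibred}, the elements of $\Gamma$ outside $\widehat V$
have at most $2^{s-cs^2}|\cM|$ fixed points in total. A non-trivial
$\chi\in\widehat V$ replaces $\psi$ by $\chi\psi$, so it exchanges the
degrees $(v,0)$ and $(v,1)$ whenever $\chi(v)=-1$. If it fixes a
marked theory, then by Lemma~\ref{Lemma:Marked} the form $\eta$
vanishes off the hyperplane $\ker\chi$. At most $2^s$ quadratic forms
do this, so $\chi$ has at most $2^{-\binom s2}|\cM|$ fixed points. The
number of orbits is therefore $(1+O(2^{-cm^2}))|\cM|/|\Gamma|$.

A reduced theory has at most $|\Gamma|$ markings. So for the lower
bound it is enough to show that only a proportion $O(2^{-cm^2})$ of
$\cM$ is not reduced. Consider an invertible object outside $E$, of
degree $v\in V$. If $v=0$ then it lies over $e$ or $e\psi$, so
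$(-1)^\eta$ is trivial in $H^2(V)$. This holds for only $2^s$ forms
$\eta$.

For $v\ne0$, fix $\eta$ and an extension $\cC$ over it, and let
$\alpha$ vary. An invertible object of $(\cC^\alpha)^V$ of degree $v$
lies over $y\boxtimes v$, where $y$ is one of at most four invertible
objects of $\cC_v$ and is fixed by $V$. The obstruction to making
$y\boxtimes v$ equivariant is $o(y)\tau_v\alpha$. By
\eqref{Eq:Contraction}, it vanishes for some $v$ and $y$ for a
proportion at most $2^{s+2-\binom{s-1}2}$ of the $\alpha$.
\end{proof}

\section{The twisted doubles of all finite groups}
\label{Section:Doubles}
We can now assemble the count. Fix $\epsilon$ as in
Proposition~\ref{Prop:Defect}, and let $2^m\le x<2^{m+1}$. The
theories of defect zero all have order $2^m\le x$. By
Propositions~\ref{Prop:Bosonic} and~\ref{Prop:Fermionic} their number
is
\[
  2^{\binom{m-1}3}\kappa_m^{-1}
  \bigl((1-2^{-m})+2^{1-m}+O(2^{-cm^2})\bigr),
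\]
which is the expression in Theorem~\ref{Thm:Count}. By
Proposition~\ref{Prop:Defect}, the theories of defect between $1$ and
$\epsilon m$ fit into the error term.

The group $\Hom(G,\pm1)$ is a null subgroup of $\Inv(\cZ(G,\omega))$.
So every remaining theory comes from a pair with
\begin{equation}\label{Eq:Remaining}
   |G|<2^{m+1}\qquad\text{and}\qquad
   \log|\Hom(G,\pm1)|<(1-\epsilon)m .
\end{equation}
Since $\binom{m-1}3\ge m^3/6-m^2$, Theorem~\ref{Thm:Count} will follow
once we show that there are $O(2^{m^3/6-2m^2})$ such pairs.

\subsection{Groups of order a power of two}
For $|G|=2^m$ the required bound is contained in
Proposition~\ref{Prop:Frattini}. So the formula of
Theorem~\ref{Thm:Count} holds for the theories of order exactly $2^m$.
By Lemma~\ref{Lemma:Aut} this improves \eqref{Eq:Crude} to
\begin{equation}\label{Eq:Sharp}
    \Pi_2(a)\le2^{a^3/6+O(a^2)}.
\end{equation}
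The error here is no larger than the loss in \eqref{Eq:Pyber}, and
this is what allows us to go on.

\subsection{Arbitrary groups}
We use Pyber's theorem when the odd part of $|G|$ is large, and
extensions with bounded quotient when it is small. The same two tools
are used for the count of groups in \cite{LiQiao}.

\begin{prop}\label{Prop:Arbitrary}
The number of pairs satisfying \eqref{Eq:Remaining} is
$O(2^{m^3/6-2m^2})$.
\end{prop}
\begin{proof}
Write $|G|=2^aq$ with $q=\prod p^{a_p}$ odd. Put $L=\log q$ and
$M=m+1$, so that $a\le M-L$. For odd $p$ we have $3\log^2p>7$, so
\eqref{Eq:Crude} gives
\[
  \sum_{p\text{ odd}}\log\Pi_p(a_p)
  \le\tfrac17\sum_{p\text{ odd}}(a_p\log p)^3+O(m^2)
  \le\tfrac17L^3+O(m^2).
\]
By \eqref{Eq:Pyber} and \eqref{Eq:Sharp}, the logarithm of the number
of pairs of order $2^aq$ is at most
\[
  \tfrac16(M-L)^3+\tfrac17L^3+O(m^2)
  \le\tfrac16m^3-\tfrac1{42}Lm^2+O(m^2),
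\]
where the inequality comes from convexity in $L\in[0,M]$. There are
fewer than $2^M$ possible orders. So there is a constant $q_0$ such
that the pairs with $q>q_0$ number at most $2^{m^3/6-2m^2}$.

Now suppose $q\le q_0$. Let $P$ be a Sylow $2$--subgroup of $G$ and
let $N$ be the intersection of its conjugates. Then $Q=G/N$ has order
at most $q_0!$. Put $\epsilon_1=\epsilon/(2\,q_0!)$ and
$\gamma=\epsilon_1/400$. There are two cases. In each we show that the
number of pairs is at most $2^{(1/6-\delta)m^3}$, for some $\delta>0$
and all large $m$.

Suppose first that $d(N)\le(1-\gamma)m$. Since $d(P)\le d(N)+O(1)$,
either $a\le(1-\gamma/3)m$ or $d(P)\le(1-\gamma/2)a$. We bound the
number of pairs $(P,\omega|_P)$ by \eqref{Eq:Sharp} when
$a\le(1-\gamma/3)m$, and by Proposition~\ref{Prop:Frattini} otherwise.
Then \eqref{Eq:Pyber} gives the claim.

Suppose instead that $d(N)>(1-\gamma)m$, and let $V$ be the Frattini
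quotient of $N$. The group $N$ is built from $V$ by fewer than
$\gamma m$ central extensions by $\Z/2$, with at most $2^{m^2}$
choices for each. The group $P$ is built from $N$ by a bounded number
of extensions with quotient $\Z/2$, with $2^{O(m^2)}$ choices for
each. So by Pyber's theorem there are at most
$2^{\gamma m^3+O(m^2)}$ such groups $G$.

It remains to bound $H^3(G)$. The obstruction to extending a
$Q$--invariant element of $\widehat V$ to a homomorphism $G\to\pm1$
lies in $H^2(Q,\F_2)$, which has bounded order. So by
\eqref{Eq:Remaining} the invariants of $Q$ in $\widehat V$ have
codimension at least $(\epsilon-\gamma)m-O(1)\ge\epsilon m/2$. Hence
there is a $g\in Q$ such that $g-1$ has rank at least $\epsilon_1m$ on
$V$. By Lemma~\ref{Lemma:Free},
\[
   \log|(g-1)H^3(V)|\ge\epsilon_1m^3/200=2\gamma m^3 .
\]
By Lemma~\ref{Lemma:Cohomology}(3) it follows that
$\log|(g-1)H^3(N)|\ge2\gamma m^3-m^2$. Then
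Lemma~\ref{Lemma:Cohomology}(2) gives
\[
   \log|H^3(N)^Q|\le\log|H^3(N)^g|\le(1/6-2\gamma)m^3+O(m^2).
\]
The other terms $H^i(Q,H^{3-i}(N))$ of the spectral sequence for
$H^3(G)$ have order $2^{O(m^2)}$, because $Q$ is bounded and
$\log|H^2(N)|\le m^2$. So in this case there are at most
$2^{(1/6-\gamma)m^3+O(m^2)}$ pairs.
\end{proof}

This completes the proof of Theorem~\ref{Thm:Count}.

\subsection{The typical theory}
The count shows that the reduced fermionic theories make up all but a
proportion $2/(2^m+1)+O(2^{-cm^2})$ of the theories of order at most
$x$.

\begin{proof}[Proof of Theorem~\ref{Thm:Typical}]
Let $\cB$ be reduced and fermionic, with $E=\Inv(\cB)$. Property (1)
holds by definition.

Suppose that $\cB=\cZ(G,\omega)$, so that $|G|=2^m$. If $G$ were
abelian then its characters would give $2^m$ invertible objects of
twist $1$, whereas there are only $2^{m-1}$. For every simple $X$, the
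object $X\otimes X^*$ has trivial $\widehat E$--degree and so is a sum
of invertible objects. Applied to the irreducible representations of
$G$, this says that the commutator subgroup acts by scalars in each of
them. So $G$ has class two. The group $G$ in the proof of
Lemma~\ref{Lemma:Marked} is a non-abelian extension of $V$ by $\Z/2$,
so its Frattini subgroup has order two. This proves (2).

The modular data determine the order, the fusion rules, the twists and
the scalars $b(a,X)=S_{a,X}/S_{1,X}$. So a marking of $\cB$ transfers
to any theory with the same modular data, and gives the same function
$f$. Now (3) follows from Lemma~\ref{Lemma:Marked}.
\end{proof}

\subsection{The number of simple objects}
We finish by returning to Etingof's lower bound for the number of
modular categories of bounded rank. For $V=\F_2^m$, Willerton's
formula \cite[Section 3.4]{Willerton} says that $\cZ(V,\alpha)$ has
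$2^{-m}\sum_{u,v,w}\tau^3\alpha(u,v,w)$ simple objects. Averaging over
$\alpha$ leaves only the linearly dependent triples, so the mean rank
is
\[
   2^{-m}\bigl(8^m-(2^m-1)(2^m-2)(2^m-4)\bigr)=7\cdot2^m-14+2^{3-m}.
\]
At least half of the classes $\alpha$ therefore give rank at most
$14\cdot2^m$. By the proof of Proposition~\ref{Prop:Bosonic}, there
are at least $2^{(\log r)^3/6-O(\log^2r)}$ modular categories of rank
at most $r$.

As a check, take $m=3$. Half of the classes give a pointed category of
rank $64$, and the other half give rank $22$, as in the example which
ends \cite{Willerton}. The mean is $43=56-14+1$.

\end{document}
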